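\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newcommand{\proc}[1]{\textnormal{\scshape#1}}

\title{Strictly Implicit Priority Queues with $O(1)$ Moves: \\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A priority queue is \emph{strictly implicit} if, between operations, it
consists of nothing but an array of its elements and their number~$n$.
Brodal, Nielsen and Truelsen (2015) showed that such a queue can achieve
amortized $O(1)$ time for \proc{Insert}, amortized $O(\log n)$ time for
\proc{ExtractMin}, and amortized $O(1)$ element moves for both, even when
elements may be identical. We give a simpler proof of this theorem. We first
build a queue that has one extra bit per element, in which \proc{Insert}
merely appends and no component is ever merged or freed. A single pairing
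rule then supplies the bits and handles identical elements. Apart from
$d$-ary heaps, the only result we rely on is textbook linear time selection.
\end{abstract}

\section{Introduction}

The binary heap of Williams~\cite{W64} keeps $n$ elements in an array of
length $n$ and needs to remember nothing else except $n$. Structures with
this property are called \emph{strictly implicit}. The heap spends
$O(\log n)$ time and element moves on both \proc{Insert} and
\proc{ExtractMin}. Carlsson \textit{et~al.}~\cite{CMP88} and Edelkamp
\textit{et~al.}~\cite{EEK15} obtained constant time insertions with the help
of a few additional words, and Harvey and Zatloukal~\cite{HZ04} did so without
them in the amortized sense. In all these structures an extraction may move
$\Theta(\log n)$ elements.

Reducing the number of moves is harder, since an implicit queue with $O(1)$
moves and $O(\log n)$ time per operation sorts in place with $O(n)$ moves and
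$O(n\log n)$ comparisons. The existence of such a sorting algorithm was open
for a long time, until Franceschini and Geffert~\cite{FG05} found one; see Xu
and Chick~\cite{XC26} for recent improvements. Franceschini and
Munro~\cite{FM06} gave an implicit dictionary whose updates take amortized
$O(\log n)$ time and $O(1)$ moves. Finally, Brodal, Nielsen and
Truelsen~\cite{BNT15} combined amortized $O(1)$ moves with amortized $O(1)$
time insertions in a strictly implicit priority queue. We know of no other
proof of their result.

\paragraph{Our Contribution}
We give a simpler proof of the main theorem of \cite{BNT15} (Theorem~1 there,
Theorem~\ref{thm:main} here), including its extension to identical elements.
Their second structure, which has worst-case bounds and $O(\log n)$ moves, is
not considered here.

There are two main simplifications. First, our structure lives for only a
linear number of operations and defers all work to \proc{ExtractMin}. Its
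components therefore never have to be freed, merged, or adjusted to the moving
end of the array (Section~\ref{sec:bits}). Second, all questions of encoding
are settled once, by a reduction that knows nothing about these components
(Section~\ref{sec:identical}). Table~\ref{tab:compare} shows what is saved.

\begin{table}[t]
\centering
\tabcolsep1ex
\caption{The ingredients of the two proofs.}
\label{tab:compare}
\begin{tabular}{p{0.19\linewidth}p{0.39\linewidth}p{0.31\linewidth}}
& Brodal \textit{et~al.}~\cite{BNT15} & This paper \\
\hline
New elements & two buffers; blocks can turn back into buffers
  & one buffer; elements flow in one direction \\
Smallest block & encoded heap with reverse pointers & one bit per tree node \\
Splitters & density maintenance with deletions, cited
  & insertions only, proved here \\
Empty space & threshold element & occupancy bits \\
Rebuilding & on growth, shrinking or overflow & after $N$ operations \\
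Identical keys & pairs, Gray coded pointer, modified threshold test, separate
  mode for almost equal input & pairs and a binary search \\
\hline
\end{tabular}
\end{table}

Several ideas are inherited. From \cite{BNT15} we take the route of an element
(buffer, block, bucket), the release of a block in portions, and the use of
unequal pairs as items. Buckets of polylogarithmic size, heaps of constant
height, and large elements acting as free space go back to \cite{FG05}.
Lemma~\ref{lem:directory} is the insertion-only case of a standard partial
rebuilding argument \cite{IKR81,AL90,BFJ02}, used in a similar role
in~\cite{XC26}. Tournaments stored as navigation bits are also well known,
cf.~\cite{KV03}, as are global rebuilding~\cite{O83} and the encoding of a bit
by the order of two elements~\cite{M86}. Our pairing rule is the cancellation
step of the Boyer--Moore majority algorithm~\cite{BM91}.

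\paragraph{Preliminaries}
We use the model of \cite{BNT15}. Elements can only be compared and moved, and
a \emph{move} is a write to the array. While an operation runs it may hold
$O(1)$ elements and $O(1)$ words of $\Theta(\log n)$ bits, on which the usual
RAM instructions, including most significant bit, take constant time. The
queue is initially empty, and amortized bounds refer to the total cost of any
sequence of operations. Logarithms are binary.

A $d$-ary heap~\cite{J75} of height $O(1)$ and known size supports insertion in
$O(1)$ time and extraction of a minimum in $O(d)$ time, each with $O(1)$ moves.

The selection algorithm of Blum \textit{et~al.}~\cite{BFPRT73} rearranges an
array of $n$ elements in $O(n)$ time so that a prescribed number of the
smallest ones come last. With three-way partitioning it allows identical
elements and works by swaps. Its only other storage is a recursion stack of
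depth $O(\log n)$. A call on $s$ elements itself spends $\Theta(s)$ time, and
its stack frame takes $O(\log s)$ bits if positions are recorded relative to
its subarray. Hence the time remains $O(n)$ when the stack is kept in
$O(\log^2 n)$ bits that are accessed one at a time.

\section{Amortized $O(1)$ moves with one bit per element}
\label{sec:bits}

Throughout this section each position $i$ of the array $A[1..n]$ comes with a
bit~$\beta[i]$. A bit is accessed in constant time, and writing it counts as a
move. Only $A$, $\beta$ and $n$ are kept between operations. The bit of a newly
appended position is arbitrary, except that $\beta[1]=0$ when an element is
appended to the empty array. \proc{ExtractMin} must bring a minimum to $A[n]$,
after which position $n$ is dropped. Elements need not be distinct.

\paragraph{Overview}
Time is divided into \emph{epochs} of $N=\Theta(n)$ operations. Of the elements
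present when an epoch starts, only the $N$ smallest can be needed before it
ends. The others, called \emph{fillers}, serve as empty space. The $N$ smallest
elements and all new ones enter a buffer $B$. A full buffer becomes a
\emph{block}, and a tournament $Q$ identifies the block with the smallest
minimum. Updating $Q$ takes $d=\Theta(\log n)$ moves, so elements leave a block
$d$ at a time. They go to a queue $T$ whose operations take $O(1)$ moves but
$O(d)$ time. This is affordable because all but a few of the elements that
enter $T$ are also extracted.

\subsection{The structure}
\label{sec:structure}

For an epoch that starts with $n_0$ elements, let
\[
  N=\lfloor n_0/(c+1)\rfloor,\qquad d=2\lceil\log n_0\rceil,\qquad k=d^3,
\]
where $c\ge1$ is a constant fixed below. Epochs are only started when
$n_0\ge n^*$, where the constant $n^*$ is large enough that $k\le N$ and the
selection stack fits in $n_0$ bits. At most $2N$ elements will enter the
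structure during the epoch.

The first $cN$ positions of $A$ are called \emph{cells}. Each cell has an
occupancy bit. An unoccupied cell holds a filler and is called \emph{empty},
and the elements in occupied cells are \emph{active}. An element is moved to an
empty cell by swapping it with the filler and updating the bits. An element in
transit between two components waits in one of $O(1)$ spare cells.

A \emph{small heap} is a row of $k$ cells whose occupied cells form a prefix,
arranged as a $d$-ary heap. Its height is at most three, and its size is found
in $O(d)$ time by a binary search on the occupancy bits. The minimum of an
empty heap or queue is taken to be $+\infty$.

The buffer $B$ and the blocks are small heaps. We reserve room for $2N/k$
blocks, rounded up to a power of two, and make them the leaves of a complete
binary tree $Q$. Each inner node of $Q$ has one bit, pointing to a child whose
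subtree has the smaller minimum (either child in case of a tie). Following the
bits from the root leads in $O(d)$ time to the \emph{winner}, a block with the
smallest minimum. When a block changes we \emph{repair} $Q$ by recomputing the
bits above it from the bottom up, each by two such descents. This takes
$O(d^2)$ time and $O(d)$ moves.

To build $T$ we need a searchable list.

\begin{lemma}
\label{lem:directory}
A list of at most $q\le n_0$ entries, each consisting of a cell and a $d$-bit
integer, can be stored in $O(q)$ cells and $O(qd)$ bits such that:
\begin{enumerate}
\item[(a)] Given a constant time test that succeeds exactly on a prefix of the
list, the last entry passing it and the first entry failing it are found in
$O(d)$ time without moves.
\item[(b)] Starting from one entry, $r$ insertions, each directly after a given
entry, take $O(rd^3)$ time and moves in total.
\end{enumerate}
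\end{lemma}

\begin{proof}
Take a complete binary tree with $H=\lfloor\log q\rfloor+2=O(d)$ levels, laid
out in symmetric order, so that a subtree of height $h$ is an interval of
$2^h-1$ nodes. A node has room for one entry and a bit telling whether it is
used. The used nodes form a search tree for the list, starting at the root, so
one descent gives~(a).

A new entry is attached as a leaf at its place in the symmetric order. If this
place is below the last level, we regard it as an imaginary node of height~$0$
and rebalance as follows. Let $s(v)$ count the entries in the subtree of $v$,
including the new one, and call a node $v$ of height $h$ \emph{crowded} if
\[
  s(v)\ge 2^h\Bigl(1-\frac{h}{2H}\Bigr).
\]
The imaginary node is crowded. The root is not, as $q<2^{H-1}$. We walk upwards,
counting entries by scanning, to the first node $v$ that is not crowded. Let
$h$ be its height. Since $s(v)<2^h$, its entries fit in its subtree as a tree
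in which the sizes of sibling subtrees differ by at most one. We move them in
order to a scratch array and then back into this shape, finding the node of
each entry from its rank by a descent from~$v$. All this takes $O(2^hd)$ time.

Let $\Phi$ be the sum of $\max\{0,|s(w)-s(w')|-1\}$ over all pairs of siblings
$w,w'$. Initially $\Phi=0$, and attaching a leaf increases $\Phi$ by at most
$H$. Rebalancing at $v$ makes all terms below $v$ zero and changes no others.
Before it, $v$ had a crowded child $w$, whose sibling $w'$ satisfied
\[
  s(w)-s(w')-1 = 2s(w)-s(v)
  > 2^h\Bigl(1-\frac{h-1}{2H}\Bigr)-2^h\Bigl(1-\frac{h}{2H}\Bigr)
  = \frac{2^h}{2H}.
\]
The values $2^h$ therefore sum to at most $2H^2r$ over all rebalancings, which
gives~(b). \qed
\end{proof}

\begin{lemma}
\label{lem:T}
There is a priority queue $T$ in $O(N)$ cells and bits, for which $t\le 2N$
insertions take $O(td)$ time and $O(t)$ moves in total. A minimum is found in
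$O(d)$ time without moves, and removed in $O(d)$ time with $O(1)$ moves.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:directory} for a list of entries $(s_j,D_j)$. The
\emph{splitter} $s_j$ is the element in the cell of the entry, or $-\infty$ if
this cell is empty. The \emph{bucket} $D_j$ is a small heap, referred to by its
number. We maintain
\[
  -\infty=s_1\le D_1\le s_2\le D_2\le\cdots,
\]
where an inequality involving a bucket applies to each of its elements.
Initially there is one entry, and its bucket is empty.

Let $f$ be the last index with $s_f=-\infty$. All buckets before $D_f$ are
empty. If $D_f$ is nonempty, its root is a minimum, and we remove it by a heap
extraction. Otherwise $s_{f+1}$ is a minimum, and we remove it by leaving its
cell empty. (If there is no such entry, $T$ is empty.) The invariant is
preserved, and no entry is ever deleted.

To insert $x$, we add it to $D_j$ for the last $j$ with $s_j\le x$. If $D_j$
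now has $k$ elements we \emph{split} it. We extract its $k/2$ smallest elements
one by one and insert them in the next unused bucket $D'$, extract one more
element $s$, and replace the entry $(s_j,D_j)$ by the two entries
$(s_j,D'),(s,D_j)$. This also preserves the invariant. A split leaves at most
$k/2$ elements in either bucket, so there are at most $2t/k$ splits, and room
for $q=1+\lfloor 4N/k\rfloor$ entries and buckets suffices. Each split takes
$O(kd)$ time and $O(k)$ moves, including the amortized $O(d^3)=O(k)$ for the
list. Apart from splits, an insertion takes $O(d)$ time and $O(1)$ moves. \qed
\end{proof}

The bit $\beta[1]$ tells whether an epoch is in progress. It is followed by a
\emph{header}, holding $n_0$ in a self-delimiting code and four $d$-bit
counters: the number $a$ of elements activated in the epoch, the number $e$ of
extractions in the epoch, and the numbers of blocks and buckets used so far.
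The header is read in $O(d)$ time, and $n_0$ determines the rest of the layout.
The counters are only incremented, so an increment changes amortized $O(1)$
bits.

Since $d\le k\le N$, there is an absolute constant $c$ such that everything
above fits in $cN$ cells and the first $cN$ bits. This is our choice of $c$.
Note that $cN\le n_0-N$.

\subsection{Operations}

\paragraph{\proc{Insert}}
The new element is appended to $A$. It is \emph{pending} until the next
extraction.

\paragraph{\proc{ExtractMin}}
If $n<n^*$, we find a minimum by scanning, swap it to $A[n]$, and set
$\beta[1]=0$. Otherwise we first rebuild if $\beta[1]=0$ or if the current
epoch has already seen at least $N$ operations. (It has seen $e$ extractions
and $n-n_0+e$ insertions.) Then we do the following.
\begin{enumerate}
\item Activate the pending elements, which are those after position
$n_0-N+a-e$. Each is inserted in $B$, leaving a filler behind, and $a$ is
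incremented. Whenever $B$ becomes full, move its contents to the next unused
block and repair $Q$.
\item Let $W$ be the winner. If $\min W<\min T$, move the $d$ smallest elements
of $W$ to $T$ and repair $Q$. We call this a \emph{release}.
\item Remove the smaller of $\min B$ and $\min T$, swap it with the filler in
$A[n]$, and increment $e$.
\end{enumerate}
A block starts with $k=d^3$ elements and changes only by releases, so a
nonempty block always has $d$ elements to release.

\paragraph{Rebuilding}
A new epoch starts with $n_0=n$. We select the $N$ smallest elements into the
last $N$ positions, using $\beta$ for the stack. We then clear all bits, set
$\beta[1]=1$, write the header with $a=e=0$, and create the first entry of $T$.
Now the $N$ selected elements are pending, and all others are fillers.

\subsection{Analysis}

\begin{theorem}
\label{thm:bits}
With one extra bit per element, there is a priority queue in which
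\proc{Insert} only appends its argument, and the amortized costs are $O(1)$
time for \proc{Insert}, $O(\log n)$ time for \proc{ExtractMin}, and $O(1)$
moves for both.
\end{theorem}

\paragraph{Correctness}
Steps 1--3 are only run when the epoch has seen fewer than $N$ operations. So
after Step~1 we have $e<N\le a\le 2N$, and the reserved space suffices. The
steps maintain that the first $n_0-N+a-e$ positions hold the $n_0-N$ fillers
and the $a-e$ active elements, and that all later elements are pending. After
Step~1 nothing is pending, so $n>n_0-N\ge cN$. Hence $A[n]$ is a filler, and
dropping position $n$ destroys no cell and no bit in use.

After Step~2 no block contains an element smaller than $\min T$, so Step~3
removes a smallest active element. As $e<N$, one of the $N$ elements selected
at the start of the epoch is still active, and it is no larger than any filler.
Thus the removed element is a minimum of the whole queue.

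\paragraph{The cost of an epoch}
Consider an epoch, finished or not, with $e\le N$ extractions. When a block $W$
makes a release, the elements it released earlier are at most
$\min W<\min T$, so none of them is still in $T$. Therefore $T$ never holds more
than $d$ elements from any one block. As there are at most $2N/k$ blocks, the
number $t$ of insertions into $T$ satisfies
\[
  t\le e+d\cdot 2N/k=e+2N/d^2 .
\]
By Lemma~\ref{lem:T}, the $t/d$ releases and their repairs take
$O(td)=O(ed+N)$ time and $O(t)=O(N)$ moves in total. In Step~1 we look up the
size of $B$ once and then keep it in a register, so an activation takes
amortized constant time. Creating a block takes $O(k+d^2)=O(k)$ time. Together
with the initial rebuilding this amounts to $O(N)$ time and moves. What remains
is $O(d)$ time and amortized $O(1)$ moves per extraction. The epoch thus takes
$O(N+ed)$ time and $O(N)$ moves.

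\paragraph{Amortization}
Each extraction of the epoch happens at a size $n>n_0-N\ge n_0/2$, so it can
pay $O(d)=O(\log n)$. We charge the remaining $O(N)$ to the $p\ge1$ operations
performed since the previous epoch started, or since the beginning if there is
none. It suffices to show $n_0=O(p)$. If the rebuilding was caused by
$\beta[1]=0$, the size was below $n^*$ at some time during these operations, so
$n_0\le n^*+p$. Otherwise the previous epoch, with parameters $n_0'$ and $N'$,
saw $p\ge N'$ operations, so $n_0\le n_0'+p=O(p)$. No operation is charged
twice, and an extraction with $n<n^*$ takes constant time. This proves
Theorem~\ref{thm:bits}.

\section{Removing the bits and handling identical elements}
\label{sec:identical}

We now have only an array $X[1..n]$ and the number $n$. Call an array
\emph{tidy} if it consists of $m\ge0$ \emph{pairs}, each made of two unequal
elements, followed by a possibly empty run $E$ of equal elements. Every prefix
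of a tidy array is tidy. In a tidy array $X[2i-1]\neq X[2i]$ holds exactly for
$i\le m$, so $m$ can be found by binary search.

The pairs are the elements of an \emph{inner queue}, given by
Theorem~\ref{thm:bits}. The $i$th pair is $A[i]$, its key is its smaller member,
and $\beta[i]=0$ if and only if it is in increasing order. When two pairs are
swapped, we orient them so that the bits stay with their positions. Each step
of the inner queue is thus simulated in constant time, and each of its moves by
$O(1)$ moves. Since its \proc{Insert} only appends, forming a new pair directly
after the existing ones is an inner insertion.

Let $\lambda(n)$ be the largest power of two not exceeding $\log(2n)$, and call
$n\ge1$ a \emph{checkpoint} if $\lambda(n)$ divides $n$. If $n'\le n$ then
$\lambda(n')$ divides $\lambda(n)$. Consequently,
\begin{enumerate}
\item[(i)] one of $n-\lambda(n),\ldots,n-1$ is zero or a checkpoint, namely the
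multiple of $\lambda(n)$ among them, and
\item[(ii)] the first checkpoint after a checkpoint $n$ is at least
$n+\lambda(n)$.
\end{enumerate}

\subsection{Operations}

\paragraph{\proc{Tidy}}
This procedure assumes that $X[1..n-\lambda(n)]$ is tidy, and makes the whole
array tidy. It finds $m$ for this prefix by binary search, and then extends the
prefix by the positions $j=n-\lambda(n)+1,\ldots,n$ in turn. If $E$ is empty or
$X[j]$ equals its elements, $X[j]$ joins $E$. Otherwise $X[j]$ and the first
element of $E$ form a new pair. If $j=2m+2$ this pair is already in place; if
not, we swap $X[j]$ with $X[2m+2]$ and put the pair in increasing order. In
both cases $m$ is incremented.

The procedure takes $O(\log n)$ time. At position $j$ it makes $O(1)$ moves,
and none at all if $X[1..j]$ is already tidy. In particular it never disturbs
an existing pair.

\paragraph{\proc{Insert}}
Append the element. If now $n=2$, sort the array. If $n$ is a checkpoint, call
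\proc{Tidy}.

\paragraph{\proc{ExtractMin}}
Call \proc{Tidy}, which also yields $m$. If $m>0$, run the inner
\proc{ExtractMin}, which brings a pair of smallest key to the last of the $m$
pair positions. Take this pair out, and close the gap with at most two elements
from the end of $E$. If $E$ is nonempty, take out its last element too. The
remaining array is tidy, and the at most three elements taken out include a
minimum of the queue. Call \proc{Insert} on the others, and return the minimum.

\subsection{Analysis}

\begin{theorem}
\label{thm:main}
There is a strictly implicit priority queue, allowing identical elements, whose
amortized costs are $O(1)$ time for \proc{Insert}, $O(\log n)$ time for
\proc{ExtractMin}, and $O(1)$ moves for both.
\end{theorem}

\paragraph{Correctness}
The whole array is tidy initially, after each call of \proc{Tidy}, and when
\proc{ExtractMin} has taken out its elements. From the latest such moment until
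the next call of \proc{Tidy} elements are only appended, apart from the sorting
at $n=2$. By (i), at most $\lambda(n)$ are appended, so the assumption of
\proc{Tidy} holds. A pair appended to the empty inner queue is formed either by
a swap in \proc{Tidy} or by an insertion that makes $n=2$. In both cases it is
in increasing order, so $\beta[1]=0$ as Section~\ref{sec:bits} requires.

\paragraph{Time and moves}
A sequence of $p$ operations makes at most $2p$ calls of \proc{Insert},
counting those made by \proc{ExtractMin}. Each appended element causes at most
one new pair and $O(1)$ moves in \proc{Tidy}. So the inner queue sees $O(p)$
insertions, and at most one extraction, at size $m\le n$, for each
\proc{ExtractMin}. By Theorem~\ref{thm:bits} its cost is within the claimed
bounds. Outside the inner queue there are $O(p)$ moves, and an extraction
spends $O(\log n)$ time in addition to its calls of \proc{Insert}.

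It remains to bound the time spent at checkpoints. Consider a maximal run of
$r$ consecutive calls of \proc{Insert}, starting at size $n_1$. A checkpoint
$n$ costs $O(\lambda(n))$ time. By (ii), every checkpoint of the run except the
last is paid for by the calls between it and the next one. The last costs
$O(\log(n_1+r+1))=O(r+\log(n_1+1))$. We charge the first term to the run and
the second to the extraction that precedes it; if there is none, then $n_1=0$.
This proves Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AL90}
A.~Andersson and T.~W. Lai.
Fast updating of well-balanced trees.
In \emph{Proc. SWAT}, LNCS 447, pages 111--121, 1990.

\bibitem{BFPRT73}
M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan.
Time bounds for selection.
\emph{J. Comput. Syst. Sci.}, 7(4):448--461, 1973.

\bibitem{BM91}
R.~S. Boyer and J~S. Moore.
MJRTY---a fast majority vote algorithm.
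In \emph{Automated Reasoning: Essays in Honor of Woody Bledsoe}, pages
105--117. Kluwer, 1991.

\bibitem{BFJ02}
G.~S. Brodal, R.~Fagerberg, and R.~Jacob.
Cache oblivious search trees via binary trees of small height.
In \emph{Proc. SODA}, pages 39--48, 2002.

\bibitem{BNT15}
G.~S. Brodal, J.~S. Nielsen, and J.~Truelsen.
Strictly implicit priority queues: On the number of moves and worst-case time.
In \emph{Proc. WADS}, 2015. Full version: arXiv:1505.00147.

\bibitem{CMP88}
S.~Carlsson, J.~I. Munro, and P.~V. Poblete.
An implicit binomial queue with constant insertion time.
In \emph{Proc. SWAT}, LNCS 318, pages 1--13, 1988.

\bibitem{EEK15}
S.~Edelkamp, A.~Elmasry, and J.~Katajainen.
An in-place priority queue with $O(1)$ time for push and $\lg n+O(1)$
comparisons for pop.
In \emph{Proc. CSR}, LNCS 9139, 2015.

\bibitem{FG05}
G.~Franceschini and V.~Geffert.
An in-place sorting with $O(n\log n)$ comparisons and $O(n)$ moves.
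\emph{J. ACM}, 52(4):515--537, 2005.

\bibitem{FM06}
G.~Franceschini and J.~I. Munro.
Implicit dictionaries with $O(1)$ modifications per update and fast search.
In \emph{Proc. SODA}, pages 404--413, 2006.

\bibitem{HZ04}
N.~J.~A. Harvey and K.~C. Zatloukal.
The post-order heap.
In \emph{Proc. FUN}, 2004.

\bibitem{IKR81}
A.~Itai, A.~G. Konheim, and M.~Rodeh.
A sparse table implementation of priority queues.
In \emph{Proc. ICALP}, LNCS 115, pages 417--431, 1981.

\bibitem{J75}
D.~B. Johnson.
Priority queues with update and finding minimum spanning trees.
\emph{Inf. Process. Lett.}, 4(3):53--57, 1975.

\bibitem{KV03}
J.~Katajainen and F.~Vitale.
Navigation piles with applications to sorting, priority queues, and priority
deques.
\emph{Nordic J. Comput.}, 10(3):238--262, 2003.

\bibitem{M86}
J.~I. Munro.
An implicit data structure supporting insertion, deletion, and search in
$O(\log^2 n)$ time.
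\emph{J. Comput. Syst. Sci.}, 33(1):66--74, 1986.

\bibitem{O83}
M.~H. Overmars.
\emph{The Design of Dynamic Data Structures}.
LNCS 156. Springer, 1983.

\bibitem{W64}
J.~W.~J. Williams.
Algorithm 232: Heapsort.
\emph{Commun. ACM}, 7(6):347--348, 1964.

\bibitem{XC26}
A.~Z. Xu and S.~J. Chick.
Near-optimal in-place sorting.
arXiv:2607.27040, 2026.

\end{thebibliography}

\end{document}
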